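# Minimax and Computational Limits of Testing for Constant Variance in Linear Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small a change in the variance of a time series can be detected by a test that must keep its level for every linear process with subexponential innovations, whatever the filter. Against $s$-Hölder variance functions, $s\ge1/2$, and short-range dependent noise, the minimax separation rate in $L^2$ is $n^{-4s/(8s+3)}$ up to logarithmic factors. This lies strictly between the classical testing rate $n^{-2s/(4s+1)}$ and the estimation rate $n^{-s/(2s+1)}$. The loss is caused by fourth cumulants and persists when the observations are known to be uncorrelated. Our optimal test adapts to $s$ and tolerates a time-varying mean with jumps, but involves an exhaustive search. A version without the search runs in time $O(n\log n)$ and attains the estimation rate. For $s\ge1$, we prove that low-degree polynomials cannot improve on its exponent.

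## 1 Introduction

Constancy of the variance is usually tested under assumptions that exclude slow fluctuations of the noise itself. Inclán and Tiao [12] and Dette and Munk [8] work with independent observations. Dette, Wu and Zhou [9] and Schmidt, Wornowizki, Fried and Dehling [20] admit short-range dependence and a time-varying mean; the latter compare the sample variances of different blocks. Kouamo, Moulines and Roueff [15] and Sen, Preuß and Dette [22] allow long memory of a prescribed form.

The optimality results we are aware of concern independent noise. Kotekal and Kundu [14] derive minimax separation rates in $L^2$. For a smooth mean and a variance of smoothness $s\in(1/4,1/2)$, they obtain the classical signal detection rate $n^{-2s/(4s+1)}$, see Ingster and Suslina [13]. Brutsche and Riepl [7] prove sharp results in the supremum norm. For hypotheses on the mean, Preinerstorfer and Pötscher [18] show that autocorrelation robust tests can have size one over natural classes of errors.

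We consider the model of [20],
$$X_t=\mu(t/n)+\sigma(t/n)Y_t,\qquad t=0,\dots,n,$$
where $Y$ is stationary, and ask which variance functions can be told apart from unknown serial dependence. Under the null hypothesis, $Y$ may be a linear process with any square summable filter. Power is required under short-range dependence. We obtain separation rates $n^{-r}$, up to logarithms, with the following exponents.

| Noise under the null | Lower bound holds for | $r$ | $r$ for $s=1$ |
|---|---|---|---|
| mixing, or linear with excess kurtosis $\le0$ | all tests | $2s/(4s+1)$ | $2/5$ |
| mixing or linear | all tests | $4s/(8s+3)$ | $4/11$ |
| mixing or linear | low-degree polynomials, $s\ge1$ | $s/(2s+1)$ | $1/3$ |

The second line is our main result. Its lower bound shows that a superposition of many weak non-Gaussian moving averages imitates heteroscedastic Gaussian white noise in total variation. The matching test searches for the strongest such component and sets its critical value accordingly. Computational gaps for a non-Gaussian direction hidden in independent high-dimensional observations are known, see Székely et al. [23] and Tang, Han and Zhang [25]. The third line exhibits such a gap in a univariate time series problem.

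Section 2 states the results and defines the tests. Section 3 reduces the theorems to several propositions, which are proved in Appendix A. Section 4 treats non-positive kurtosis and lists what remains open.

## 2 Main Results

### 2.1 Basic Definitions and Assumptions

Fix $M\ge4$ and write $\lambda=\log n$. The process $Y$ is strictly stationary with mean zero and variance one. With $d_t=\mu(t/n)-\mu((t-1)/n)$, we always assume
$$\text{(A1)}\quad 1/M\le\sigma^2\le M,\qquad\qquad\text{(A2)}\quad\sum_{t=1}^nd_t^2\le M.$$
For suitable $M$, (A2) covers means of bounded variation and $1/2$-Hölder means.

**Definition 2.1.** The class $\mathcal L$ consists of all processes $Y_t=\sum_{j\in\mathbb Z}a_j\xi_{t-j}$ with $\sum a_j^2=1$ and i.i.d. standardized innovations satisfying $\mathbb Ee^{|\xi_0|/M}\le2$. Their excess kurtosis is $\kappa=\mathbb E\xi_0^4-3$. The class $\mathcal M$ consists of all processes with $\mathbb Ee^{|Y_0|/M}\le2$ and absolute regularity coefficients $\beta(k)\le Me^{-k/M}$.

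**Example 2.2.** The class $\mathcal L$ contains all stationary ARMA and fractional ARIMA models with such innovations, whatever their orders and roots, and all Gaussian processes with a spectral density. Our lower bounds use a single innovation law, that of $\xi^*=\sqrt{1+\tau}\,g$, where $\tau$ is uniform on $[-1,1]$ and $g$ is an independent standard normal variable. It has $\kappa=1$.

Let $\mathcal H(s)$ be the set of functions on $[0,1]$ whose derivatives of orders $0,\dots,\lceil s\rceil-1$ are bounded by $M$, the last being Hölder of order $s+1-\lceil s\rceil$ with constant $M$. Put $\delta(\sigma)=\|\sigma^2-\int_0^1\sigma^2\|_{L^2}$. The hypotheses are
$$\begin{aligned}
H_0&:\quad\sigma\text{ constant},\quad Y\in\mathcal L\cup\mathcal M,\\
H_1(s,\varepsilon)&:\quad\sigma^2\in\mathcal H(s),\quad\delta(\sigma)\ge\varepsilon,\quad Y\in\mathcal M.
\end{aligned}$$
All parameters other than $M$ and $s$ may depend on $n$.

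### 2.2 Asymptotic Results

Set $\rho_n=n^{-4s/(8s+3)}$.

**Theorem 2.3.** There are an absolute constant $c$ and tests $\varphi_n$, depending on neither $s$ nor $M$, such that for every $s\ge1/2$,
$$\sup_{H_0}\mathbb E\varphi_n\to0,\qquad\inf_{H_1(s,\rho_n\lambda^c)}\mathbb E\varphi_n\to1.$$

Let $H_0^*\subset H_0$ be the hypothesis that $\mu=0$, $\sigma=1$, and $Y$ is a moving average of finite order with innovation law $\xi^*$ for which $Y_0,\dots,Y_n$ are uncorrelated.

**Theorem 2.4.** Let $s\ge1/2$. There are priors on $H_0^*$ and on $H_1(s,\rho_n\lambda^{-3})$, the latter with $\mu=0$ and i.i.d. Gaussian noise, such that the total variation distance between the two resulting laws of $(X_0,\dots,X_n)$ tends to zero.

Thus $\rho_n$ is the minimax separation rate up to logarithmic factors. Theorem 2.4 has the following immediate consequence.

**Corollary 2.5.** Let $s\ge1/2$ and $r>4s/(8s+3)$. Suppose that, for i.i.d. Gaussian noise and $\mu=0$, the power of a test tends to one uniformly over $H_1(s,n^{-r})$. Then its size over $H_0^*$ tends to one.

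The next two theorems concern computation.

**Theorem 2.6.** There are an absolute constant $c$ and tests $\varphi_n'$, computable in time $O(n\log n)$, such that for every $s\ge1/2$,
$$\sup_{H_0}\mathbb E\varphi'_n\to0,\qquad\inf_{H_1(s,n^{-s/(2s+1)}\lambda^c)}\mathbb E\varphi'_n\to1.$$
This remains true if the alternative also admits all $Y\in\mathcal L$ whose increments have spectral density at most $M$ and variance at least $1/M$.

The last statement covers long-memory alternatives.

**Theorem 2.7.** Let $s\ge1$ and $1\le D=D_n\le n$. There are a prior $\pi_0$ on $H_0^*$ and a prior $\pi_1$ with i.i.d. Gaussian noise, giving mass $1-o(1)$ to $H_1(s,n^{-s/(2s+1)}(D\lambda)^{-7})$, such that
$$|\mathbb E_{\pi_0}P(X)-\mathbb E_{\pi_1}P(X)|\le o(1)\sqrt{\operatorname{Var}_{\pi_1}P(X)}$$
uniformly over all polynomials $P$ of degree at most $D$.

This is an unconditional statement about polynomials. As usual, it is only evidence of hardness for general polynomial-time algorithms.

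### 2.3 Construction of the Tests

We use the differences $Z_t=X_t-X_{t-1}$, $1\le t\le n$. The block length $L$ runs through the powers of two in $[n^{1/3},n/8]$, and $m=\lfloor n/L\rfloor$. Define
$$Q_j=\frac1L\sum_{t=(j-1)L+1}^{jL}Z_t^2,\qquad S(x)=\frac1m\sum_{j=1}^{m-2}(x_j-\bar x)(x_{j+2}-\bar x)\quad(x\in\mathbb R^m).$$
Our basic statistic $S_L=S(Q)$ is a block version of the one in [8]. Its critical value depends on three auxiliary statistics. The first two measure autocorrelation:
$$I_n=\max_{\omega\in\frac{\pi}{4n}\mathbb Z}\frac1n\Big|\sum_{t=1}^nZ_te^{it\omega}\Big|^2,\qquad G_L=\sum_{h=L}^{3L}\hat\gamma(h)^2,\qquad\hat\gamma(h)=\frac1{n-h}\sum_{t=1}^{n-h}Z_tZ_{t+h}.$$

The third maximizes a fourth-order contrast over filters, as in blind deconvolution [10]. The vectors $\phi_j(t)=L^{-1/2}(\cos+\sin)(2\pi jt/L)$, $1\le j\le L$, form an orthonormal basis of $\mathbb R^L$. Let $\mathcal D_k$ consist of all $k^{-1/2}\sum_{j\in E}\pm\phi_j$ with $|E|=k$, and let $\mathcal D=\bigcup_k\mathcal D_k$. Put
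$$\mathcal T=\{4Li+r:\ 0\le i<\lfloor m/4\rfloor,\ 0\le r<L/2\},$$
so that $|\mathcal T|\ge n/16$. For $b,b'\in\mathcal D$ and $t\in\mathcal T$, set
$$U_t=\sum_{i=1}^Lb_iZ_{t+i},\qquad V_t=\sum_{i=1}^Lb_i'Z_{t+2L+i}.$$
Call $(b,b')$ admissible if $U_t^2,V_t^2\le\lambda^{15}$ for all $t\in\mathcal T$. Let $W_L$ be the largest absolute sample covariance of $(U_t^2,V_t^2)_{t\in\mathcal T}$ over admissible pairs, and zero if there is none.

With a sufficiently large absolute constant $c_0$, the test $\varphi_n$ rejects if $I_n\le\lambda^9$ and, for some $L$,
$$LS_L>\lambda^{c_0}\Big(G_L+\sqrt{W_L+m^{-1/2}}\Big).\tag{1}$$
The test $\varphi_n'$ replaces the square root in (1) by $1$. It is computed in time $O(n\log n)$ by the fast Fourier transform.

## 3 Outline and Main Ideas of the Proofs

The following heuristic explains the exponent. A non-Gaussian moving average of length $L$ and variance $v$ has fourth cumulants of size $v^2$. Its $L$ coefficients cannot be found when $nv^4\ll L$, that is, when $v\ll m^{-1/4}$. Yet it adds $v^2/L$ to the variance of the local sample variances. There is room for $1/v$ such components, with total effect $m^{3/4}/n$. Equating this with $m^{-2s}$ gives $\rho_n^2$.

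Constants $C,c$ may depend on $M$ and $s$, but exponents of $\lambda$ are absolute. We write $a\lesssim b$ if $a\le\lambda^Cb$ for large $n$, and $U\prec V$ if $\mathbb P(U>\lambda^CV)=O(\lambda^{-2})$. A quantity is *negligible* if it is $O(n^{-p})$ for every $p$. All these statements are uniform in the parameters. Euclidean, operator and Frobenius norms are denoted by $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$, and $\hat a(\omega)=\sum_ja_je^{ij\omega}$.

### 3.1 Mixtures over Covariance Matrices

Call a finite family $\mathbf A=(A_k)$ of positive semidefinite matrices *$\eta$-small* if $\sum_kA_k\preceq\eta I$ and $\operatorname{tr}A_k\le\eta$ for all $k$. Let the $\tau_k$ be independent and uniform on $[-1,1]$. Denote by $\ell_{\mathbf A}$ the density of the mixture $\mathbb E\,\mathcal N(0,I+\sum\tau_kA_k)$ with respect to $\mathcal N(0,I)$. Inner products of such densities are taken in $L^2(\mathcal N(0,I))$. For two families, put
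$$q=\sum_{k,l}(\operatorname{tr}A_kB_l)^2,\qquad\Phi(\mathbf A,\mathbf B)=\frac1{72}\sum_{k,l}\Big[(\operatorname{tr}A_kB_l)^2+2\operatorname{tr}\big((A_kB_l)^2\big)\Big].$$
Then $0\le\Phi\le q/24$. The main tool for the lower bound is the following dimension-free estimate.

**Proposition 3.1.** There are absolute constants $\eta_1,C$ such that any two $\eta$-small families with $\eta\le\eta_1$ satisfy $\langle\ell_{\mathbf A},\ell_{\mathbf B}\rangle\le e^{Cq}$. If $q\le1$, then also
$$\big|\langle\ell_{\mathbf A},\ell_{\mathbf B}\rangle-e^{\Phi(\mathbf A,\mathbf B)}\big|\le C\eta^2\sqrt q.$$

### 3.2 Proof of Theorem 2.4

Fix a smooth nonzero function $\psi:\mathbb R\to[0,1]$ supported in $[0,1]$. For an integer $L\in[n^{1/3},n]$, put
$$w_j=\psi(j/L)/L,\qquad v=(L/n)^{1/4}\lambda^{-5/2},\qquad\eta=v\lambda^2.$$
Draw a filter with independent coefficients $a_j\sim\mathcal N(0,vw_j)$, $0\le j<L$. By (F4) in Section A.7,
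$$\mathbb P(\sup|\hat a|^2>vy)\le Cne^{-y/C}.\tag{2}$$
Hence $\mathcal G=\{\sup|\hat a|^2\le\eta\}$ fails with negligible probability. With indices modulo $2n$, define
$$u_k=(a_{t-k})_t\in\mathbb R^{2n},\qquad A_k(a)=u_ku_k^\top,\qquad B_k=\sqrt3\,v\operatorname{diag}(w_{t-k})_t.$$
The family $\mathbf B$ is $\eta$-small. So is $\mathbf A(a)$ on $\mathcal G$, since $\sum A_k(a)$ is circulant and its eigenvalues are values of $|\hat a|^2$. Let $P_0$ have density $\mathbb E[\ell_{\mathbf A(a)}\mid\mathcal G]$, and let $P_1$ have density $\ell_{\mathbf B}$.

**Proposition 3.2.** We have $d_{TV}(P_0,P_1)\le C\eta\lambda^{-1/2}$.

This error is small enough to be summed over $1/\eta$ components. Two lemmas identify the resulting laws.

**Lemma 3.3.** Let $a^{(1)},\dots,a^{(J)}$ be filters on $\{0,\dots,L-1\}$ with $L\le n$ and $\sum|\hat a^{(i)}|^2\le1$. Apply them to independent i.i.d. sequences with law $\xi^*$, sum the outputs, and add an independent Gaussian process with spectral density $(1-\sum|\hat a^{(i)}|^2)/2\pi$. The law of the result at times $0,\dots,n$ is a limit of laws in $H_0^*$, both in total variation and in every moment, uniformly in the filters.

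**Lemma 3.4.** Let the $\zeta_k$ be i.i.d. and standardized with $\mathbb Ee^{|\zeta_k|/C}\le2$, and let
$$\sigma^2(x)=1+\varepsilon L^{-1/2}\sum_k\zeta_k\,\psi\big((nx-k)/L\big).$$
Suppose $L\to\infty$, $n/L\to\infty$ and $\varepsilon\lambda(n/L)^s\to0$. Then, with probability tending to one, (A1) holds, $\sigma^2\in\mathcal H(s)$ and $\delta(\sigma)\ge c\varepsilon$.

*Proof of Theorem 2.4.* Choose $n/L\asymp n^{4/(8s+3)}$. We can write $P_i=\mathcal N(0,(1-\eta)I)*\nu_i$, where $\nu_i$ is the same mixture with $\eta I$ in place of $I$. Let $J=\lfloor1/\eta\rfloor$ and
$$\tilde P_i=\mathcal N(0,(1-\eta)I)*\nu_i^{*J}.$$
Exchange the $J$ factors one at a time, as in Lindeberg's method. Convolution contracts total variation, so
$$d_{TV}(\tilde P_0,\tilde P_1)\le J\,d_{TV}(P_0,P_1)\to0.$$
Keep the coordinates $0,\dots,n$ and divide them by $\sqrt{c_*}$, where $c_*=1-\eta+J\eta\in[1,2]$.

Given $a\in\mathcal G$, we have
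$$\eta I+\sum\tau_kA_k=\Big(\eta I-\sum A_k\Big)+\sum(1+\tau_k)u_ku_k^\top.$$
A draw from $\nu_0$ is therefore $\sum u_k\xi_k^*$ plus an independent Gaussian vector, with total covariance $\eta I$. The innovation indices $1-L,\dots,n$ are distinct modulo $2n$. Given the $J$ filters, the first law is thus of the type in Lemma 3.3, and it can be approximated by a mixture over $H_0^*$.

The second law is that of $\sigma(t/n)Y_t$ with i.i.d. Gaussian noise and $\sigma$ as in Lemma 3.4, where
$$\zeta_k=\sqrt{3/J}\sum_{i\le J}\tau_k^{(i)},\qquad\varepsilon=\frac{v}{c_*}\sqrt{J/L}\asymp\rho_n\lambda^{-9/4}.$$
The lemma applies because $(n/L)^s\asymp1/\rho_n$. Conditioning on its conclusion changes the law by $o(1)$ and gives a prior on $H_1(s,\rho_n\lambda^{-3})$. ∎

### 3.3 Proof of Theorems 2.3 and 2.6

Write $Z_t=d_t+Z_t^0$, and let $\Gamma$ be the covariance matrix of $Z$. If $\sigma$ is constant and $Y\in\mathcal L$, then $Z_t^0=\sum_k\alpha_{t-k}\xi_k$ with $|\alpha|^2\le4M$. In this case, put
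$$p_k=(\alpha_{t-k})_{1\le t\le L},\qquad p_k'=(\alpha_{2L+t-k})_{1\le t\le L},\qquad\Omega_L=\kappa_+\max_k|p_k|^2|p_k'|^2\le C.$$

**Proposition 3.5.** Let $\sigma$ be constant and $Y\in\mathcal L$. If $\|\Gamma\|>\lambda^{10}$, then $\mathbb P(I_n\le\lambda^9)\le C\lambda^{-1/2}$. Otherwise,
$$LS_L\prec G_L+m^{-1/2}+\sqrt{\Omega_L},\qquad\Omega_L\prec W_L+m^{-1/2}.$$

**Proposition 3.6.** Let $\sigma^2\in\mathcal H(s)$ with $s\ge1/2$, and let $\delta=\delta(\sigma)$. Say that $L$ *resolves* $\sigma$ if $L\le n/\lambda^2$ and $\delta\ge\lambda(L/n)^s$.

(a) Let $Y\in\mathcal M$. Then $\mathbb P(I_n\le\lambda^9)\to1$, $G_L\prec1/m$ and $W_L\prec m^{-1/2}+\delta$. If $\sigma$ is constant, then $LS_L\prec m^{-1/2}$. If $L$ resolves $\sigma$, then $L(c\delta^2-S_L)\prec m^{-1/2}$.

(b) Let $Y\in\mathcal L$ be as in the last sentence of Theorem 2.6. Then $\mathbb P(I_n\le\lambda^9)\to1$ and $G_L\prec1$. If $L$ resolves $\sigma$, then $L(c\delta^2-S_L)\prec1$.

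*Proof of Theorems 2.3 and 2.6.* There are $O(\lambda)$ block lengths. For large $c_0$, the two propositions and a union bound show that both sizes tend to zero.

For the power of $\varphi_n$, choose $L$ with $m\asymp n^{4/(8s+3)}$. Then $\rho_n\asymp m^{-s}$ and $L\rho_n^2\asymp m^{-1/4}$. Write $\delta=K\rho_n$ with $K\ge\lambda^c$ and $c$ large, so that $L$ resolves $\sigma$. With probability tending to one, the left side of (1) is at least a constant times $K^2m^{-1/4}$. Since $s\ge1/2$, the right side is at most
$$\lambda^C(m^{-1/4}+\sqrt\delta)\lesssim\sqrt K\,m^{-1/4}.$$
Hence $\varphi_n$ rejects.

For $\varphi_n'$, choose $L\asymp n^{2s/(2s+1)}$. With probability tending to one, $LS_L$ is at least a constant times $\lambda^{2c}$, while the critical value is at most $\lambda^C$. ∎

### 3.4 Outline of the Proof of Theorem 2.7

We use a single component, with $v=(D\lambda)^{-6}$. Under the null hypothesis, all innovations pass through one random filter. The alternative has the moments that would result if every innovation had its own independent filter. In the quotient of the two moment generating functions, only those Wick diagrams survive in which every innovation is linked to another one. Each connected component then costs a factor $L^{-1/2}$, which offsets its $n/L$ possible locations when $L\ge n^{2/3}$. Section A.6 gives the proof.

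## 4 Extensions

### 4.1 Innovations with Non-positive Excess Kurtosis

Unrestricted autocorrelation alone does not change the classical exponent.

**Proposition 4.1.** Let $s\ge1/2$, and restrict the linear processes in $H_0$ to those with $\kappa\le0$. Then the minimax separation rate lies between $n^{-2s/(4s+1)}\lambda^{-3}$ and $n^{-2s/(4s+1)}\lambda^c$. The upper bound is attained in time $O(n\log n)$.

*Proof.* Here $\Omega_L=0$, so the square root in (1) may be replaced by $m^{-1/2}$. Choose $m\asymp n^{2/(4s+1)}$ and argue as in Section 3.3.

For the lower bound, use the family $\mathbf B$ of Section 3.2 with this block length. The pair $(\mathbf B,\mathbf B)$ has $q\le C\lambda^{-10}$, so Proposition 3.1 gives $\chi^2(P_1,\mathcal N(0,I))\to0$. Apply Lemma 3.4 with $\varepsilon=v/\sqrt L\asymp n^{-2s/(4s+1)}\lambda^{-5/2}$. ∎

### 4.2 Limitations and Open Questions

The powers of the logarithm are not optimized, and the critical values are not calibrated for moderate samples. Our tail and mixing conditions are stronger than those of [20].

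The least favourable null laws are superpositions of moving averages of order less than $L$, but writing them as one moving average requires an order exceeding $n$. We do not know the rate under a bound on the order.

If the alternative includes the linear processes of Theorem 2.6, our results only place the minimax exponent between $s/(2s+1)$ and $4s/(8s+3)$. The low-degree exponent for $s<1$ is also open.

## Appendix A: Proofs

The facts (F1)–(F5) are stated in Section A.7.

### A.1 Proof of Proposition 3.1

*Step 1: A resolvent bound.* Let $H$ be a complex symmetric block matrix with zero diagonal blocks. Suppose that $\|H\|$ and the Frobenius norm of every block row are at most a small absolute constant $\eta_0$. Let $T$ be block diagonal with blocks $\tau_jI$, and put
$$f=\frac12\sum_{p\ge1}\frac{\operatorname{tr}((TH)^p)}p=-\frac12\log\det(I-TH),\qquad R=H(I-TH)^{-1}.$$
Write $h_{ij}=\|H_{ij}\|_F$ and $x_{ij}=\|R_{ij}\|_F$. We claim that
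$$\mathbb E|\nabla f|^2+|\mathbb Ef|\le C\sum_{i,j}h_{ij}^4,\tag{3}$$
where derivatives refer to $\tau$.

The matrix $R$ is symmetric, and its operator norm and block row norms are at most $2\eta_0$. Hence the symmetric matrices $(x_{ij}^2)$ and $(h_{ij}x_{ij})$ have row sums, and thus operator norms, at most $4\eta_0^2$. Differentiation gives
$$\partial_jf=\tfrac12\operatorname{tr}R_{jj},\qquad\partial_jR_{kl}=R_{kj}R_{jl}.$$
For smooth $F$, integration by parts gives $\mathbb E\tau_jF=\mathbb Es_j\partial_jF$ with $s_j=(1-\tau_j^2)/2$. Applying this to $R=H+HTR$, we obtain
$$\mathbb ER-H=\mathbb E[H\Lambda R],\qquad\Lambda=\operatorname{diag}(s_jR_{jj}).\tag{4}$$

Put $\mathcal X=\mathbb E\sum_{i,j}x_{ij}^4$ and $\mathcal Y=\mathbb E\sum_jx_{jj}^2$. By (4), $\|\mathbb ER-H\|_F^2\le\eta_0^4\mathcal Y$. Since $H_{jj}=0$, the Poincaré inequality for the entries of $R_{jj}$ gives $\mathcal Y\le\eta_0^4\mathcal Y+\mathcal X$. Thus $\mathcal Y\le2\mathcal X$.

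For a vector-valued $F$, applying the Poincaré inequality to $F$ and to $|F-\mathbb EF|^2$, followed by Cauchy–Schwarz, gives
$$\mathbb E|F-\mathbb EF|^4\le C\,\mathbb E\Big(\sum_j|\partial_jF|^2\Big)^2.$$
Therefore
$$\sum_{k,l}\mathbb E\|R_{kl}-\mathbb ER_{kl}\|_F^4\le C\,\mathbb E\sum_{k,l}\Big(\sum_jx_{kj}^2x_{jl}^2\Big)^2\le C\eta_0^4\mathcal X.$$
The blocks of $\mathbb ER-H$ have norm at most one, so the fourth powers of their norms sum to at most $\eta_0^4\mathcal Y$. It follows that $\mathcal X\le C\sum h_{ij}^4+C\eta_0^4\mathcal X$. For small $\eta_0$, we conclude that
$$\mathcal X+\mathcal Y\le C\sum h_{ij}^4.$$

The Poincaré inequality also gives $\sum_k\operatorname{Var}(\operatorname{tr}R_{kk})\le\mathcal X$, and (4) gives
$$\sum_k|\mathbb E\operatorname{tr}R_{kk}|^2\le\mathbb E\sum_k\Big(\sum_jh_{kj}x_{jk}x_{jj}\Big)^2\le16\eta_0^4\mathcal Y.$$
This bounds $\mathbb E|\nabla f|^2$.

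Finally, replace $H$ by $uH$ with $0\le u\le1$. Then $u\,\partial_uf=\frac12\operatorname{tr}(TR)$. Its expectation is $\frac12\sum_j\mathbb Es_j\operatorname{tr}(R_{jj}^2)$, which has modulus at most $Cu^4\sum h_{ij}^4$ by the bound on $\mathcal Y$. Integrating in $u$ proves (3).

*Step 2: Expansion.* Let $\Delta=\sum\tau_kA_k$ and $\Delta'=\sum\tau_l'B_l$ be independent. Gaussian integration gives
$$\langle\ell_{\mathbf A},\ell_{\mathbf B}\rangle=\mathbb E\det(I-\Delta\Delta')^{-1/2}.$$
On the disjoint union of the two index sets, define $H_{kl}=A_k^{1/2}B_l^{1/2}=H_{lk}^\top$, and let all blocks within either set vanish. Then $\det(I-TH)=\det(I-\Delta\Delta')$ and $\sum h_{ij}^4=2q$. By $\eta$-smallness, $\|H\|$ and all block row norms are at most $\eta$. The inner product thus equals $\mathbb Ee^f$, where
$$f=\sum_{p\ge1}f_p,\qquad f_p=\frac{\operatorname{tr}((\Delta\Delta')^p)}{2p}.$$
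Replacing $H$ by $zH$ multiplies $f_p$ by $z^{2p}$. Apply (3) for complex $|z|=\eta_0/\eta\ge2$. Cauchy's estimates yield
$$(\mathbb E|\nabla f_p|^2)^{1/2}\le C\sqrt q\,(\eta/\eta_0)^{2p-2},\qquad|\mathbb Ef_p|\le Cq\,(\eta/\eta_0)^{2p-4}.$$
For $r=f-f_1$, this implies
$$\operatorname{Var}r\le C\eta^4q,\qquad\mathbb Er=\frac1{36}\sum_{k,l}\operatorname{tr}((A_kB_l)^2)+O(\eta^2q),\tag{5}$$
the main term being $\mathbb Ef_2$.

*Step 3: Exponential moments.* The Hessian of $f$ is $(x_{ij}^2/2)$ and has norm at most $2\eta^2$. So $|\nabla f|$ is $2\eta^2$-Lipschitz, and (F1) and (3) give $\mathbb Ee^{2f}\le e^{Cq}$. This proves the first assertion.

We have $f_1=\frac12\tau^\top K\tau'$ with $K_{kl}=\operatorname{tr}A_kB_l$, where $\|K\|_F^2=q$ and the row and column sums of $K$ are at most $\eta^2$. As before, $\mathbb Ee^{2f_1}\le e^{Cq}$. Put $y=K^\top\tau/2$, so that $|y_l|\le\eta^2$ and $\mathbb E|y|^2=q/12$. Then
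$$\mathbb Ee^{f_1}=\mathbb E\prod_l\frac{\sinh y_l}{y_l}=\mathbb Ee^{(1+O(\eta^4))|y|^2/6}=e^{(1+O(\eta^4))q/72},$$
by Jensen's inequality from below and (F1) from above. If $q\le1$, then
$$|\mathbb Ee^{f-\mathbb Er}-\mathbb Ee^{f_1}|\le\mathbb E\big[|r-\mathbb Er|\,(e^{f-\mathbb Er}+e^{f_1})\big]\le C\eta^2\sqrt q.$$
Together with (5), this proves the second assertion. ∎

### A.2 Proof of Proposition 3.2

For $u\sim\mathcal N(0,\Sigma)$ and symmetric $N$, we have $\mathbb E(u^\top Nu)^2=(\operatorname{tr}\Sigma N)^2+2\operatorname{tr}((\Sigma N)^2)$. Since $B_k=\sqrt3\,\mathbb Eu_ku_k^\top$, it follows that
$$\mathbb E\,\Phi(\mathbf A(a),\mathbf C)=\Phi(\mathbf B,\mathbf C)\quad\text{for every family }\mathbf C.\tag{6}$$
Put $\Phi_*=\Phi(\mathbf B,\mathbf B)$, and let $\ell_0,\ell_1$ be the densities of $P_0,P_1$. We estimate the three terms of $\|\ell_0-\ell_1\|^2$.

Only $O(nL)$ pairs $(k,l)$ contribute to $q$. Hence $q\le C\lambda^{-10}$ for $(\mathbf B,\mathbf B)$, and $q\le CnL(v\eta/L)^2=C\lambda^{-6}$ for $(\mathbf A(a),\mathbf B)$ on $\mathcal G$. By Cauchy–Schwarz, conditioning on $\mathcal G$ changes the mean of $\Phi(\mathbf A(a),\mathbf B)$ negligibly. Proposition 3.1, (6) and Jensen's inequality thus give
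$$\|\ell_1\|^2\le e^{\Phi_*}+C\eta^2/\lambda,\qquad\langle\ell_0,\ell_1\rangle\ge e^{\Phi_*}-C\eta^2/\lambda.\tag{7}$$

Let $a'$ be an independent copy of $a$, and put $r_h=\sum_ja_ja'_{j+h}$ for $|h|<L$. The pair $(\mathbf A(a),\mathbf A(a'))$ has $q=2n\sum r_h^4$ and $\Phi=q/24$, and $\mathbb E\Phi=\Phi_*$ by (6).

Let $x=L\max r_h^2/(v\eta)$. Given $a'\in\mathcal G$, each $r_h$ is Gaussian with variance at most $v\eta/L$, so $\mathbb P(x>y\mid a')\le4Le^{-y/2}$. If both filters lie in $\mathcal G$, then $\sum r_h^2\le\eta^2$, whence $q\le2x\lambda^{-4}$. By the first assertion of Proposition 3.1, the event $x>\lambda^2$ contributes negligibly to $\|\ell_0\|^2$.

On its complement, $q\le2\lambda^{-2}$. There we use the second assertion and the inequality
$$e^\Phi\le e^{\Phi_*}(1+\Phi-\Phi_*)+2(\Phi-\Phi_*)^2\qquad(0\le\Phi\le1).$$
The right side is nonnegative for all $\Phi\ge0$, so it may be integrated over all pairs of filters. This gives
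$$\|\ell_0\|^2\le e^{\Phi_*}+C\operatorname{Var}\Phi+C\eta^2/\lambda.\tag{8}$$

Now $\nabla_a\Phi=(n/3)\sum_hr_h^3a'_{\cdot+h}$ has squared norm at most $n^2\sup|\hat a'|^2\sum r_h^6$. By symmetry, the Gaussian Poincaré inequality and (2),
$$\operatorname{Var}\Phi\le\frac{Cvn^2}L\,\mathbb E\Big[\sup|\hat a'|^2\,L\Big(\frac{v|a'|^2}L\Big)^3\Big]\le\frac{Cn^2v^4\eta^4}{L^3}=\frac{C}{\lambda^{12}L}.$$
Since $L^3\ge n$, this is at most $C\lambda^{-2}\sqrt{L/n}=C\eta^2/\lambda$. By (7) and (8), $\|\ell_0-\ell_1\|^2\le C\eta^2/\lambda$, which implies the claim. ∎

### A.3 Proofs of Lemmas 3.3 and 3.4

*Proof of Lemma 3.3.* We place independent copies in distant parts of one filter, a device familiar from the study of limits of linear processes [3, 16].

By (F4), the Gaussian process is a moving average with a filter $b$ on $\{0,\dots,L-1\}$. Replace each of its $n+L$ relevant innovations by a normalized sum of $\nu$ independent copies of $\xi^*$. Such a sum is a Gaussian scale mixture whose bounded variance tends to one in probability. The laws therefore converge as $\nu\to\infty$, in both senses and uniformly in the filters.

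We now have $J+\nu$ filters $a^{(i)}$, the last $\nu$ equal to $b/\sqrt\nu$, with total squared norm one. Put $Y_t=\sum_{i,j}a_j^{(i)}\xi^*_{t-j-2ni}$. For $0\le t\le n$, different values of $i$ use disjoint innovations. Hence $(Y_0,\dots,Y_n)$ has the required law and identity covariance. ∎

*Proof of Lemma 3.4.* Write $\sigma^2=1+\varepsilon\Xi$. By (F5), with probability tending to one, $|\Xi^{(j)}|\le C\lambda(n/L)^j$ for all $j\le\lceil s\rceil$ on a grid of mesh $n^{-2}$. The bound
$$|\Xi^{(j+1)}|\le C\sqrt L\,(n/L)^{j+1}\max_{|k|\le n}|\zeta_k|$$
extends this to $[0,1]$. By interpolation, the $s$-Hölder norm of $\varepsilon\Xi$ is at most $C\varepsilon\lambda(n/L)^s\to0$.

The centered process $\Xi$ has bounded fourth moments, variance bounded away from zero, and dependence range $L/n$. Hence $\int\Xi$ and $\int(\Xi^2-\mathbb E\Xi^2)$ have second moments $O(L/n)$. This gives the bound on $\delta(\sigma)$. ∎

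### A.4 Proof of Proposition 3.5

We begin with two lemmas that are also used in Section A.5.

**Lemma A.1.** Let $\Theta$ be a random vector that is linear in innovations as in Definition 2.1, with $\|\operatorname{Cov}\Theta\|\lesssim1$. Every polynomial $P$ of degree at most four satisfies
$$\operatorname{Var}P(\Theta)\lesssim\sum_{r=1}^4\mathbb E\|\nabla^rP(\Theta)\|_F^2.$$

*Proof.* For a univariate polynomial $p$ of degree at most four,
$$\operatorname{Var}p(\xi_0)\le C\sum_{r\ge1}p^{(r)}(0)^2\le C\sum_{r\ge1}\mathbb Ep^{(r)}(\xi_0)^2.$$
The second step uses Taylor's formula on $\{|\xi_0|\le2\}$, which has probability at least $3/4$. Write $\Theta=A\xi$ with columns $A_k$. The Efron–Stein inequality bounds the variance by $C\sum_r\mathbb E\sum_k\langle\nabla^rP,A_k^{\otimes r}\rangle^2$. These inner products are diagonal entries of the tensor $(A^\top)^{\otimes r}\nabla^rP$, whose norm is at most $\|A\|^r\|\nabla^rP\|_F$. ∎

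Let $Q^0$ be defined as $Q$ with $Z^0$ in place of $Z$, and put $e=Q^0-\mathbb EQ^0$. Let $\varrho=\mathbb EY_0Y_1$. Let $g_j$ be the average of $\sigma^2-\int\sigma^2$ over $[(j-1)L/n,jL/n]$, and $g=(g_1,\dots,g_m)$.

**Lemma A.2.** Let $\sigma^2\in\mathcal H(s)$ with $s\ge1/2$. Suppose that $Y\in\mathcal M$, or that $Y\in\mathcal L$ and $\|\Gamma\|\le\lambda^{10}$. Then $\mathbb Ee_j^2\lesssim1/L$ and
$$\Big|S_L-4(1-\varrho)^2S(g)-\frac1m\sum_{j\le m-2}e_je_{j+2}\Big|\prec\frac{\delta}{\sqrt n}+\frac1{L\sqrt m}.$$

*Proof.* By (F3) or Lemma A.1, we have $\|\Gamma\|\lesssim1$ and
$$\operatorname{Var}\langle x,e\rangle\lesssim|x|^2/L\quad\text{for all }x\in\mathbb R^m.\tag{9}$$
With $\sigma_t=\sigma(t/n)$,
$$\mathbb E(Z_t^0)^2=(1-\varrho)(\sigma_t^2+\sigma_{t-1}^2)+\varrho(\sigma_t-\sigma_{t-1})^2.$$
Moreover, $\sigma^2$ is $1/2$-Hölder, and (A2) gives $\mathbb E|Q-Q^0|^2\lesssim L^{-2}$. Up to a constant vector, therefore,
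$$Q=2(1-\varrho)g+e+y,\qquad\mathbb E|y|^2\lesssim m/n,\qquad|g|^2\le2m\delta^2.$$
The bilinear form of $S$ is bounded by $|x||x'|/m$. So the terms containing $y$ are $\prec(\delta+L^{-1/2})/\sqrt n$ in absolute value. By (9), the cross term of $g$ and $e$ is $\prec\delta/\sqrt n$. Finally,
$$\Big|S(e)-\frac1m\sum e_je_{j+2}\Big|\le C\bar e^2+\frac{|\bar e|}m\big(|e_1|+|e_2|+|e_{m-1}|+|e_m|\big)\prec\frac1n,$$
again by (9). ∎

*Proof of Proposition 3.5.* Let $\gamma$ be the autocovariance function of $Z^0$.

*Large $\|\Gamma\|$.* Let $F_k(\omega)=\sum_{|h|<k}(1-|h|/k)\gamma(h)e^{ih\omega}\ge0$ and $n'=\lfloor n/2\rfloor$. The polynomial $(nF_n-n'F_{n'})/(n-n')$ is at most $2\sup F_n$ and has coefficients $\gamma(h)$ for $|h|\le n'$. Splitting $\{1,\dots,n\}$ in halves, both diagonal blocks of $\Gamma$ thus have norm at most $2\sup F_n$. Hence $\|\Gamma\|\le4\sup F_n$.

If $\|\Gamma\|>\lambda^{10}$, then (F4) gives a grid point $\omega$ with $F_n(\omega)\ge\lambda^{10}/8$. The real or imaginary part of $n^{-1/2}\sum Z_t^0e^{it\omega}$ has variance at least $\lambda^{10}/16$. Its coefficients with respect to $\xi$ are at most $|\alpha|$, by Cauchy–Schwarz. By (F5), it falls into any given interval of length $2\lambda^{9/2}$ with probability at most $C\lambda^{-1/2}$. This proves the first assertion.

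*The bound on $S_L$.* From now on, $\|\Gamma\|\le\lambda^{10}$. Apply Lemma A.1 to $P=\sum e_je_{j+2}$, viewed as a polynomial in $Z^0$. We have $\mathbb Ee_j^2\lesssim1/L$ and $\|\nabla^2e_j\|_F^2=4/L$. By (F5), $|\nabla e_j|^2\lesssim1/L$ outside an event of negligible probability.

Every term of $\nabla^r(e_je_{j+2})$ with $r\ge1$ has at most one undifferentiated factor, and so has mean squared norm $\lesssim L^{-2}$. Each entry of $\nabla^rP$ involves at most two values of $j$. Hence $\operatorname{Var}P\lesssim m/L^2$. For the mean,
$$\mathbb Ee_1e_3\le\frac2L\sum_{h=L}^{3L}\gamma(h)^2+\frac{\kappa_+}{L^2}\sum_k|p_k|^2|p_k'|^2\le\frac CL\Big(\sum_{h=L}^{3L}\gamma(h)^2+\sqrt{\Omega_L}\Big),$$
because $\sum_k|p_k||p_k'|\le L|\alpha|^2$.

Lemma A.1 and (A2) give $\mathbb E(\hat\gamma(h)-\gamma(h))^2\lesssim1/n$, so $\sum_{h=L}^{3L}\gamma(h)^2\prec G_L+1/m$. Lemma A.2 with $g=0$ now yields the bound on $S_L$.

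*The bound on $\Omega_L$.* We may assume $\kappa>0$. Let $p\in\mathbb R^L$ have absolute coordinates $c_1\ge\dots\ge c_L$ in the basis $(\phi_j)$. Then $\max_iic_i^2\ge|p|^2/(1+\log L)$, so some $b\in\mathcal D$ has $\langle b,p\rangle^2\ge|p|^2/(1+\log L)$. Choose $b,b'$ in this way for the pair $p_k,p_k'$ attaining $\Omega_L$. The centered variables $U_t^0,V_t^0$ satisfy
$$\operatorname{Cov}\big((U_t^0)^2,(V_t^0)^2\big)=2\operatorname{Cov}(U_t,V_t)^2+\kappa\sum_l\langle b,p_l\rangle^2\langle b',p_l'\rangle^2\ge\frac{\Omega_L}{(1+\log L)^2}.$$
By (F5), the pair $(b,b')$ is admissible outside an event of negligible probability.

Fix $r$ and let $t=4Li+r$ with $i$ varying. The variables $U_t,V_t$ are then orthonormal linear combinations of $Z$. By Lemma A.1, the averages over $i$ of $(U_t^0)^2$, $(V_t^0)^2$ and $(U_t^0V_t^0)^2$ have variance $\lesssim1/m$. The squared means of these $U_t,V_t$ sum to at most $M$, so restoring the means changes the averages by $\lesssim m^{-1/2}$ in $L^1$. Averaging over $r$ preserves these bounds. The sample covariance thus differs from the displayed covariance by $\prec m^{-1/2}$. ∎

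### A.5 Proof of Proposition 3.6

**Lemma A.3.** Let $Y\in\mathcal M$ and $\mathbf Y=(Y_0,\dots,Y_n)$. Let finitely many matrices $A_i$ and numbers $x_i\ge1$ be given. Outside an event of probability at most $C\sum e^{-x_i}+C/n$, we have for all $i$
$$|\mathbf Y^\top A_i\mathbf Y-\mathbb E\mathbf Y^\top A_i\mathbf Y|\le C\lambda^6\big(\sqrt{x_i}\,\|A_i\|_F+x_i\|A_i\|\big).$$

*Proof.* Truncate $Y_t$ at $\lambda^2$ and recenter. Outside one event of negligible probability, this changes each form and its mean by at most $\|A_i\|$.

Cut the time axis into stretches of length $\lceil\lambda^2\rceil$, coloured cyclically with three colours. Each form splits into nine forms, each involving at most two colours. For a given pair of colours, the variables involved form runs of norm at most $C\lambda^3$, separated by gaps of length at least $\lambda^2$.

By (F3), the runs may be made independent. This changes the probability of any event, including the union over $i$, negligibly, and each mean by at most $\|A_i\|$. Now apply (F2). ∎

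**Lemma A.4.** If $L$ resolves $\sigma$, then $S(g)=(1+o(1))\delta^2$.

*Proof.* Put $F=\sigma^2-\int\sigma^2$ and $h=L/n$. Partition $[0,1]$ into intervals of length $H\asymp h\lambda^{1/(2s)}$. Taylor's formula gives a piecewise polynomial $p$ of bounded degree with $\|F-p\|_\infty\le CH^s=o(\delta)$. On each interval, $\sup p^2+H^2\sup(p')^2\le CH^{-1}\int p^2$. Since $h/H\to0$, it follows that
$$\sup_{0\le u\le3h}\int_0^{1-u}(F(x+u)-F(x))^2\,dx=o(\delta^2),\qquad\int_EF^2=o(\delta^2),$$
the latter uniformly over intervals $E$ of length at most $3h$.

Hence $h\sum g_j^2=(1+o(1))\delta^2$, whereas $h\sum(g_{j+2}-g_j)^2$, $h\max g_j^2$ and $\bar g^2$ are $o(\delta^2)$. The claim follows from $2g_jg_{j+2}=g_j^2+g_{j+2}^2-(g_{j+2}-g_j)^2$. ∎

*Proof of Proposition 3.6(a).* By (F3), the spectral density of $Y$ is bounded by $C$. Also $\mathbb EY_0Y_k\le1/2$ for some $k\le C$. The inequality $\|Y_k-Y_0\|_{L^2}\le k\|Y_1-Y_0\|_{L^2}$ then gives $1-\varrho\ge c$.

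*The statistics $I_n$ and $G_L$.* A periodogram ordinate of $Z^0$ is a quadratic form in $\mathbf Y$ with bounded mean and bounded Frobenius norm. A sample autocovariance of $Z^0$ at a lag in $[L,3L]$ has negligible mean and Frobenius norm $O(n^{-1/2})$. Apply Lemma A.3 with $x_i=\lambda^2$, and bound the terms containing $d$ by Cauchy–Schwarz. This gives $I_n\le C\lambda^8$ with probability tending to one, and $G_L\prec L/n$.

*The statistic $S_L$.* By (F3), $\mathbb Ee_j^4\le C/L^2$. If $j\le i-2$, then $\mathbb Ee_je_{j+2}e_ie_{i+2}$ is negligible, since $e_j$ is centered and separated from the other factors by a gap of length $L$. Thus $\mathbb E(\sum e_je_{j+2})^2\le Cm/L^2$. Both assertions on $S_L$ follow from Lemmas A.2 and A.4. Here the term $\lambda^C\delta/\sqrt n$ is bounded by $\delta^2/\lambda+\lambda^{2C+1}/n$.

*The statistic $W_L$.* The $U_t$ use $Y$ only on the intervals $[4Li,4Li+3L/2]$, and the $V_t$ only on their translates by $2L$. By (F3), these two parts of the data may be made independent, keeping their marginal laws, at a negligible cost in total variation.

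By symmetry, it suffices to treat $b\in\mathcal D_k$ and $b'\in\mathcal D_{k'}$ with $k'\le k$. Condition on the second part of the data, and discard each $b'$ with $\max V_t^2>\lambda^{15}$. The sample covariance is $|\mathcal T|^{-1}\sum_t\omega_tU_t^2$, where the weights $\omega_t=V_t^2-\overline{V^2}$ are now fixed, sum to zero and satisfy $|\omega_t|\le\lambda^{15}$.

By (A2), $|\mathcal T|^{-1}\sum(\mathbb EU_t)^2\le C/m$. For admissible pairs, we may therefore replace $U_t$ by $U_t^0$ at a cost $\lesssim m^{-1/2}$.

The usual bound on the Dirichlet kernel gives $\sum_j|\hat\phi_j|\le C\sqrt L\log L$, so $\sup|\hat b|^2\lesssim L/k$. Hence $U^0=F\mathbf Y$ for a matrix $F$ with $\|F\|^2\lesssim L/k$ and $\|F\|_F^2\le Cn$. The matrix $A=|\mathcal T|^{-1}F^\top\operatorname{diag}(\omega)F$ then satisfies
$$\|A\|\lesssim\frac1{km},\qquad\|A\|_F\lesssim\frac1{\sqrt{km}}.$$
For each $k$, there are at most $k(2L)^{2k}$ pairs $(b,b')$. Lemma A.3 with $x_i=k\lambda^2$ shows that, simultaneously, all these forms differ from their means by $\prec m^{-1/2}$.

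It remains to bound the means. Write $U_t^0=\sum_{i=0}^Lc_i\sigma_{t+i}Y_{t+i}$ with $|c|\le2$, and put $\bar\sigma^2=\int\sigma^2$. Boundedness of the spectral density gives
$$\Big|\operatorname{Var}U_t-\bar\sigma^2\operatorname{Var}\sum c_iY_i\Big|^2\le C\sum_ic_i^2(\sigma_{t+i}-\bar\sigma)^2.$$
The average of the right side over $\mathcal T$ is at most $C(\delta^2+1/n)$. Since $\sum\omega_t=0$, each mean is $\lesssim\delta+n^{-1/2}$ in absolute value. ∎

*Proof of Proposition 3.6(b).* Write $Z_t^0=\sigma_t(Y_t-Y_{t-1})+(\sigma_t-\sigma_{t-1})Y_{t-1}$. The first summand has bounded covariance norm. The variances of the second sum to at most $C$. Hence $\|\Gamma\|\le C$, and (F5) gives the assertion on $I_n$.

The squared means of the sample autocovariances of $Z^0$ at lags in $[L,3L]$ sum to at most $C\|\Gamma\|_F^2/n\le C$. With Lemma A.1 and (A2), this gives $G_L\prec1$. Finally, $m^{-1}|\sum e_je_{j+2}|\le|e|^2/m\prec1/L$ and $2(1-\varrho)\ge1/M$, so Lemmas A.2 and A.4 apply. ∎

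### A.6 Proof of Theorem 2.7

*The priors.* Take $L=\lceil n^{2s/(2s+1)}\rceil\ge n^{2/3}$ and $v=(D\lambda)^{-6}$. Draw $a$ as in Section 3.2. For $1-L\le k\le n$, let $u_k=(a_{t-k})_{0\le t\le n}$, now without reduction modulo $2n$, and let $\Sigma_k=\mathbb Eu_ku_k^\top$. With independent standard normal $g_k$, set
$$\Delta_0=\sum_k\tau_ku_ku_k^\top,\qquad\Delta_1=\sum_k\tau_kg_k^2\Sigma_k.$$
Condition $\Delta_0$ on $\sup|\hat a|^2\le1/2$, and $\Delta_1$ on $\max g_k^2\le1/(2v)$. These events fail with probability at most $Cne^{-c/v}$, and they ensure $\|\Delta_i\|\le1/2$. Let $\mathbb E_i$ refer to the mixture of $\mathcal N(0,I+\Delta_i)$.

Lemma 3.4 with $\zeta_k=\tau_kg_k^2$ and $\varepsilon=v/\sqrt L$ shows that $\Delta_1$ defines a prior $\pi_1$ as required. By Lemma 3.3, the moments under $\mathbb E_0$ can be approximated arbitrarily well by a prior on $H_0^*$. The bound (10) below holds for any null law and is continuous in finitely many of its moments. It therefore suffices to treat $\mathbb E_0$.

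*Reduction to a power series.* We use a generating function form of the argument of Schramm and Wein [21] and Rush et al. [19]. Write
$$\frac{\mathbb E_0e^{\langle z,X\rangle}}{\mathbb E_1e^{\langle z,X\rangle}}=\frac{\mathbb Ee^{z^\top\Delta_0z/2}}{\mathbb Ee^{z^\top\Delta_1z/2}}=\sum_\alpha c_\alpha z^\alpha$$
as a formal series. Then $\mathbb E_0P=\sum c_\alpha\mathbb E_1\partial^\alpha P$ and $c_0=1$.

Under $\mathbb E_1$, the vector $X$ has an independent $\mathcal N(0,I/2)$ summand. Conditioning on this summand and expanding in Hermite polynomials gives
$$\operatorname{Var}_1P\ge\sum_{\alpha\ne0}\frac{(\mathbb E_1\partial^\alpha P)^2}{2^{|\alpha|}\alpha!}.$$
By Cauchy–Schwarz,
$$|\mathbb E_0P-\mathbb E_1P|^2\le\operatorname{Var}_1P\sum_{1\le|\alpha|\le D}2^{|\alpha|}\alpha!\,c_\alpha^2.\tag{10}$$

We may compute the $c_\alpha$ without the conditioning. Indeed, for $e\le D$, the sum of the absolute coefficients of degree $e$ in $e^{z^\top\Delta_iz/2}$ has $L^2$ norm at most $n^{Ce}$. The same type of bound holds for the reciprocal of its expectation. Removing the conditioning thus changes the square root of the sum in (10) by at most $n^{CD}e^{-c/v}=o(1)$.

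*Diagrams.* Put $y_k=\langle u_k,z\rangle$ and
$$\chi(y)=\mathbb Ee^{\tau y^2/2}=1+\sum_{d\ge4}\chi_dy^d,\qquad0\le\chi_d\le1.$$
The $y_k$ are jointly Gaussian with covariances $C_{kl}=\sum_jvw_jz_{k+j}z_{l+j}$, where $z_t=0$ outside $\{0,\dots,n\}$. Since $y_k^2$ has the law of $g_k^2z^\top\Sigma_kz$, the quotient equals
$$\frac{\mathbb E\prod_k\chi(y_k)}{\prod_k\mathbb E\chi(y_k)}=\sum_{E\subset\{1-L,\dots,n\}}\frac{\mathbb E\prod_{k\in E}(\chi(y_k)-\mathbb E\chi(y_k))}{\prod_{k\in E}\mathbb E\chi(y_k)}.$$
Expand the numerators by Wick's formula. The centering removes every pairing in which some $k$ is paired only with itself. Moreover, $\mathbb E\chi(y_k)=\mathbb E(1-\tau C_{kk})^{-1/2}$, so the coefficient of $C_{kk}^j$ in its reciprocal is at most $2^j$ in modulus.

A *diagram* of degree $e$ consists of $e$ legs, grouped into vertices with at least four legs each, and a perfect matching of the legs that links every vertex to some other vertex. There are at most $e^{2e}$ diagrams. The degree-$e$ part of the quotient is dominated coefficientwise by $C^e$ times the sum, over diagrams and positions $k$ of their vertices, of the product of $C_{kl}$ over matched pairs.

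The number $\alpha!$ counts the index-preserving bijections between two copies of $z^\alpha$. Therefore
$$\sum_{|\alpha|=e}2^e\alpha!\,c_\alpha^2\le(Ce^5)^e\,(v/L)^e\max\mathcal N.\tag{11}$$
The maximum is over a left diagram, a right diagram and a bijection between their legs. The bijection defines a bipartite multigraph with $e$ edges and $V\le e/2$ vertices. The number $\mathcal N$ counts the assignments of a position to each vertex and a time $t$ to each edge, subject to the following conditions.

* An edge between positions $k$ and $l$ has offsets $t-k$ and $t-l$ in $\{0,\dots,L-1\}$.
* Edges matched in the left diagram have equal left offsets, and likewise on the right.

*Counting.* The two matchings split the edges into $N$ alternating cycles, of lengths $2j_1,\dots,2j_N$. Given the positions, a cycle admits at most $L$ choices of times. It admits none unless the alternating sum of the differences $k-l$ along it vanishes. Let $r$ be the rank of these $N$ linear forms, and let $K$ be the number of connected components of the multigraph.

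Choose a root and a spanning tree in each component. The forms depend only on the $V-K$ differences along tree edges, each of which takes fewer than $2L$ values. Hence
$$\mathcal N\le L^N(2n)^K(2L)^{V-K-r}.$$
We claim that
$$\sum_i(j_i-1)+r\ge K/2.\tag{12}$$

Select cycles successively. While some component has not been met, take a left vertex in it and a leg there that is matched to another vertex. Select the cycle through the corresponding edge. Suppose it has length $2j$ and meets $\nu\le2j$ new components.

If $\nu\le2j-2$, then $j-1\ge\nu/2$. Otherwise, its linear form involves positions in a new component. This is clear if some new component contains exactly one of its edges. If none does, then $2j-1\le\nu\le j$, so $j=\nu=1$. Both edges then lie in the new component and have different left vertices, and the form is again nonzero.

In this second case, the form is independent of those selected earlier, so the cycle contributes $(j-1)+1\ge\nu/2$. Summing over the selected cycles proves (12).

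Since $\sum(j_i-1)=e/2-N$ and $V\le e/2$, we obtain
$$(v/L)^e\mathcal N\le(2v)^e(n/L)^KL^{-(e/2-N)-r}\le(2v)^e(nL^{-3/2})^K\le(2v)^e.$$
By (11), the sum in (10) is at most $\sum_{e\ge1}(CD^5v)^e+o(1)\to0$. ∎

### A.7 Auxiliary Results from the Literature

**(F1)** The standard Gaussian law satisfies a logarithmic Sobolev inequality with constant one. So does the uniform law on $[-1,1]^d$, which is its image under a contraction. For these laws, $\operatorname{Var}F\le\mathbb E|\nabla F|^2$ and $\mathbb Ee^{F-\mathbb EF}\le\mathbb Ee^{|\nabla F|^2}$ (Bobkov and Götze [5]). If $F$ is $b$-Lipschitz and $0\le2tb^2<1$, then
$$\mathbb Ee^{tF^2}\le\exp\Big(\frac{t\,\mathbb EF^2}{1-2tb^2}\Big)$$
(Aida, Masuda and Shigekawa [2]). Combining these two exponential bounds follows Bobkov, Chistyakov and Götze [4, Section 2].

**(F2)** If $\Theta$ consists of independent centered subvectors of norm at most $K$, then
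$$\mathbb P\Big(|\Theta^\top A\Theta-\mathbb E\Theta^\top A\Theta|>CK^2(\sqrt x\,\|A\|_F+x\|A\|)\Big)\le2e^{-x}.$$
Talagrand's inequality [24] gives convex concentration with constant $CK$, and Adamczak's Hanson–Wright inequality [1] then applies.

**(F3)** For an absolutely regular process, the joint law of $k$ blocks separated by gaps of length $\ell$ is within total variation $Ck\beta(\ell)$ of the product of their laws. Variables $U,V$ separated by such a gap satisfy $|\operatorname{Cov}(U,V)|\le8\beta(\ell)^{1/2}\|U\|_{L^4}\|V\|_{L^4}$. Under geometric mixing, a sum of $L$ centered terms with bounded fifth moments has fourth moment at most $CL^2$. See Doukhan [11, Chapter 1].

**(F4)** By Bernstein's inequality, the supremum norm of a trigonometric polynomial of degree at most $n$ is at most twice its maximum modulus on $\frac\pi{4n}\mathbb Z$. By the Fejér–Riesz theorem, a nonnegative even trigonometric polynomial of degree less than $L$ equals $|\hat b|^2$ for a real filter $b$ on $\{0,\dots,L-1\}$.

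**(F5)** Let the $\xi_k$ be independent and standardized with $\mathbb Ee^{|\xi_k|/M}\le2$, and let $|c|=1$. Then $\mathbb P(|\sum c_k\xi_k|>x)\le2e^{-x/C}$, and the Kolmogorov distance of $\sum c_k\xi_k$ from $\mathcal N(0,1)$ is at most $C\max|c_k|$. See [6, 17]; the Efron–Stein inequality is also in [6].
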